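\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\si{\sigma}
\def\de{\delta}
\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cV{\mathcal V}

\title{Gram matrices and matrix-valued orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Groenevelt, Ismail and Koelink that
turns the spectral decomposition of a self-adjoint $5$-term operator into
orthogonality relations for $2\times2$-matrix-valued polynomials. The
recurrence is solved for the pointwise Gram matrix of the transformed basis,
and Hermitian symmetry replaces the computation of the weight. The same proof
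covers recurrences of any order and spectra of any multiplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The link between block Jacobi matrices and matrix-valued orthogonal polynomials
goes back to Krein \cite{Krei} and Berezanskii \cite[Ch.~VII]{Bere}, see
\cite{DamaPS} for a survey. Dur\'an and Van Assche \cite{DuraVA} connected these
polynomials to scalar recurrences with $2N+1$ terms. Building on this,
Groenevelt, Ismail and Koelink \cite[Thm.~2.1]{GroeIK} showed that an explicit
spectral decomposition $U$ of a $5$-term operator $T$ gives an explicit weight
for the associated $2\times 2$-matrix-valued polynomials $P_n$. Their theorem is
applied to a differential operator in \cite{GroeK}, and it is discussed in the
lecture notes \cite{Koel}.

We know of two routes to this result. The proof in \cite{GroeIK} expresses the
transforms $Uf_k$ of the basis vectors in terms of $Uf_0$ and $Uf_1$, once on the
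simple spectrum and once for each component on the double spectrum. It then
expands the inner products on the two parts of the spectrum separately, and
reassembles the terms into products of the form $P_nWP_m^\ast$. The first of
these steps is written more compactly in \cite[\S 3.2]{GroeK}. The other route is
through the matrix Favard theorem, see \cite{DamaPS}, or \cite[\S 2.3]{KoelLR}
and \cite[Thm.~4.3]{Miss} for recent accounts of the bounded case. There one
writes the basis vectors as polynomials in $T$ applied to $f_0$ and $f_1$, and
applies the spectral theorem. The resulting measure then has to be identified
with the explicit weight.

In this paper we solve the recurrence for the pointwise inner products of the
$Uf_k$, and not for the vectors themselves. These inner products form
$2\times2$-blocks $G_{nm}$. The recurrence gives $G_{nm}=P_nG_{0m}$, and since
$G_{0m}=G_{m0}^\ast$ the same formula gives $G_{nm}=P_nG_{00}P_m^\ast$. Here
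$G_{00}$ is the weight and $G_{nm}$ integrates to $\de_{nm}I$, so this is the
theorem. The argument has no case distinction, no components and no expansion of
products, and it uses neither powers of $T$ nor the spectral theorem. It is given
in Section \ref{sec:5term}. In Section \ref{sec:general} we note that it also
proves the extensions to larger matrices and higher multiplicity suggested in
\cite{GroeIK}. The example in Section \ref{sec:example} shows that a
transposition in the printed statement of \cite[Thm.~2.1]{GroeIK} has to be
corrected.

The device of a kernel that satisfies a difference equation in both indices, and
is therefore determined by its corner, is classical. Berezanskii
\cite[Ch.~VII]{Bere} uses it for the kernel obtained by differentiating the
resolution of the identity. Our contribution is only the observation that the
hypotheses of \cite{GroeIK} supply such a kernel directly, and that this makes
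the computations of the original, already elementary, proof unnecessary. No
result from the literature is used in the proof.

\section{Orthogonality relations from 5-term operators}\label{sec:5term}

We recall the setting of \cite[\S 2]{GroeIK}. Inner products are linear in the
first argument, and $\N=\{0,1,2,\dots\}$. Let $T$ be an operator on a Hilbert
space $\cH$ such that
\begin{enumerate}[(a)]
\item $T$ is self-adjoint, bounded or not;
\item the domain of $T$ contains an orthonormal basis $\{f_k\}_{k\in\N}$ of $\cH$
with
\begin{equation}\label{eq:5term}
Tf_k = a_kf_{k+2}+b_kf_{k+1}+c_kf_k+\overline{b_{k-1}}f_{k-1}+a_{k-2}f_{k-2},
\end{equation}
where $a_k>0$, $b_k\in\C$, $c_k\in\R$ for $k\in\N$, and
$a_{-2}=a_{-1}=b_{-1}=0$.
\end{enumerate}

Let the spectrum of $T$ be the disjoint union of Borel sets $\Om_1$ and $\Om_2$,
carrying positive Borel measures $\si$ and $\rho$. Let $V$ be a measurable
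function on $\Om_2$ with values in the positive semi-definite
$2\times2$-matrices. Write $\mu$ for the measure equal to $\si$ on $\Om_1$ and to
$\rho$ on $\Om_2$, and put
\[
\langle x,y\rangle_\la=
\begin{cases}
x\overline{y}, & \la\in\Om_1,\quad x,y\in\C,\\
y^\ast V(\la)x, & \la\in\Om_2,\quad x,y\in\C^2.
\end{cases}
\]
The space $L^2(\cV)$ consists of the measurable functions, $\C$-valued on $\Om_1$
and $\C^2$-valued on $\Om_2$, of finite norm for
\begin{equation}\label{eq:innerproduct}
\langle g,h\rangle=\int\langle g(\la),h(\la)\rangle_\la\,d\mu(\la),
\end{equation}
taken modulo the functions of norm zero. The last hypothesis is that
\begin{enumerate}
\item[(c)] $UT=MU$ for some unitary $U\colon\cH\to L^2(\cV)$, where $M$ is
multiplication by $\la$.
\end{enumerate}
We fix a function $u_k$ representing $Uf_k$.

Following \cite{DuraVA}, the coefficients of \eqref{eq:5term} for $k=2n$ and
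$k=2n+1$ are collected in the two rows of a matrix recurrence
\begin{equation}\label{eq:3term}
\begin{gathered}
\la P_n(\la)=A_nP_{n+1}(\la)+B_nP_n(\la)+A_{n-1}^\ast P_{n-1}(\la),\\
A_n=\begin{pmatrix}a_{2n}&0\\ b_{2n+1}&a_{2n+1}\end{pmatrix},\qquad
B_n=\begin{pmatrix}c_{2n}&b_{2n}\\ \overline{b_{2n}}&c_{2n+1}\end{pmatrix}.
\end{gathered}
\end{equation}
Note that $A_{-1}=0$ and that $A_n$ is invertible for $n\in\N$. So a solution is
determined by its value at $n=0$, and $P_n$ denotes the solution with $P_0=I$.

\begin{thm}[Groenevelt, Ismail, Koelink]\label{thm:main}
Assume \textup{(a)}, \textup{(b)} and \textup{(c)}. Then for all $n,m\in\N$
\[
\int_{\Om_1}P_n(\la)W_1(\la)P_m(\la)^\ast\,d\si(\la)
+\int_{\Om_2}P_n(\la)W_2(\la)P_m(\la)^\ast\,d\rho(\la)=\de_{nm}I,
\]
where
\[
W_1=\begin{pmatrix}|u_0|^2&u_0\overline{u_1}\\
u_1\overline{u_0}&|u_1|^2\end{pmatrix},\qquad
W_2=\begin{pmatrix}u_0^\ast Vu_0&u_1^\ast Vu_0\\
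u_0^\ast Vu_1&u_1^\ast Vu_1\end{pmatrix}.
\]
\end{thm}

This $W_2$ is the matrix obtained in the proof in \cite[(2.8)]{GroeIK}. The
statement there pairs vectors by $x^\ast V(\la)y$ in place of $y^\ast V(\la)x$,
which gives the transpose. The two agree when $W_2$ is real, but in general the
transpose does not give orthonormality, see Section \ref{sec:example}.

\begin{proof}
Put
\[
G_{nm}(\la)=\bigl(\langle u_{2n+i}(\la),u_{2m+j}(\la)\rangle_\la\bigr)_{i,j=0,1}.
\]
By definition $G_{mn}^\ast=G_{nm}$, and $G_{00}=W_r$ on $\Om_r$. The $u_k$ are
orthonormal for \eqref{eq:innerproduct}, so $\int G_{nm}\,d\mu=\de_{nm}I$.

By (b) and (c) the function
\[
h_k=\la u_k-a_ku_{k+2}-b_ku_{k+1}-c_ku_k-\overline{b_{k-1}}u_{k-1}-a_{k-2}u_{k-2}
\]
has norm zero. So for $\mu$-almost every $\la$ all
$\langle h_k(\la),h_k(\la)\rangle_\la$ vanish, and by the Cauchy--Schwarz
inequality so do all $\langle h_k(\la),u_l(\la)\rangle_\la$. In blocks, this says
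that $n\mapsto G_{nm}(\la)$ solves \eqref{eq:3term} for every $m$. So does
$n\mapsto P_n(\la)G_{0m}(\la)$, with the same value at $n=0$, and hence
$G_{nm}=P_nG_{0m}$. Using this twice,
\[
G_{nm}=P_nG_{0m}=P_nG_{m0}^\ast=P_n(P_mG_{00})^\ast=P_nG_{00}P_m^\ast
\qquad\mu\text{-a.e.}
\]
Integrating gives the theorem.
\end{proof}

\begin{remark}
The integrals converge absolutely, since each entry of the integrand is almost
everywhere the integrand of an inner product \eqref{eq:innerproduct}. The proof
also allows $V(\la)$ to be singular. In that case $Uf_k$ determines $u_k(\la)$
only modulo $\ker V(\la)$, but this does not affect $G_{nm}$.
\end{remark}

\section{Higher order operators and arbitrary multiplicity}\label{sec:general}

The proof of Theorem \ref{thm:main} uses neither the size of the blocks nor the
dimension of the space in which $u_k(\la)$ lies. It does not use (a), the
completeness of the $f_k$, or the surjectivity of $U$ either. We record what this
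gives.

Fix $N\geq1$. Let $\{f_k\}_{k\in\N}$ be an orthonormal sequence in the domain of
an operator $T$ on $\cH$, with $Tf_k=\sum_lt_{kl}f_l$. Assume that
$t_{kl}=\overline{t_{lk}}$, that $t_{kl}=0$ for $|k-l|>N$, and that
$t_{k,k+N}\neq0$. Put
\[
A_n=\bigl(t_{Nn+i,\,N(n+1)+j}\bigr)_{i,j=0}^{N-1},\qquad
B_n=\bigl(t_{Nn+i,\,Nn+j}\bigr)_{i,j=0}^{N-1},
\]
and $A_{-1}=0$. For $n\in\N$ the matrix $A_n$ is triangular with non-zero
diagonal entries. So the recurrence in \eqref{eq:3term}, with these coefficients
and $P_0=I$, defines $N\times N$-matrix-valued polynomials $P_n$.

Next let $\mu$ be a positive Borel measure on $\R$, and for each $\la$ let
$E_\la$ be a complex vector space with a positive semi-definite Hermitian form
$\langle\cdot,\cdot\rangle_\la$. Let $\cL$ be a vector space of functions
$\la\mapsto g(\la)\in E_\la$ on which \eqref{eq:innerproduct} is defined, taken
modulo the functions of norm zero.

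\begin{thm}\label{thm:general}
Let $U\colon\cH\to\cL$ be a linear isometry, let $u_k$ represent $Uf_k$, and
assume that $\la\mapsto\la u_k(\la)$ represents $UTf_k$ for every $k$. Then
\[
\int P_n(\la)W(\la)P_m(\la)^\ast\,d\mu(\la)=\de_{nm}I,\qquad
W(\la)=\bigl(\langle u_i(\la),u_j(\la)\rangle_\la\bigr)_{i,j=0}^{N-1}.
\]
\end{thm}

\begin{proof}
Repeat the proof of Theorem \ref{thm:main} with
$G_{nm}(\la)=\bigl(\langle u_{Nn+i}(\la),u_{Nm+j}(\la)\rangle_\la\bigr)_{i,j=0}^{N-1}$
and $h_k=\la u_k-\sum_lt_{kl}u_l$.
\end{proof}

\section{Example: a quadratic function of the Chebyshev operator}\label{sec:example}

We take a polynomial change of variable, as in \cite{DuraVA}, for which both
$\Om_1$ and $\Om_2$ have positive measure and the weight is not real. Let
$\cH=L^2([-2,2],w(x)\,dx)$ with $w(x)=\frac1{2\pi}\sqrt{4-x^2}$. Its orthonormal
polynomials are the Chebyshev polynomials given by $xp_k=p_{k+1}+p_{k-1}$,
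$p_{-1}=0$, $p_0=1$. Let $T$ be multiplication by $x^2+x$, and put
$f_{2n}=p_{2n}$ and $f_{2n+1}=ip_{2n+1}$. Then (a) and (b) hold with
\[
a_k=1,\qquad b_k=(-1)^{k+1}i,\qquad c_k=2-\de_{k0}.
\]

The solutions of $x^2+x=\la$ are $x_\pm=\frac12(-1\pm\sqrt{1+4\la})$. Both lie in
$[-2,2]$ for $\la\in\Om_2=[-\frac14,2]$, and only $x_+$ does for
$\la\in\Om_1=(2,6]$. By the substitution $\la=x^2+x$, hypothesis (c) holds with
\begin{align*}
Uf(\la)&=f(x_+), & d\si&=\frac{w(x_+)\,d\la}{\sqrt{1+4\la}}
&&\text{on }\Om_1,\\
Uf(\la)&=\begin{pmatrix}f(x_+)\\ f(x_-)\end{pmatrix}, &
d\rho&=\frac{d\la}{\sqrt{1+4\la}},\quad
V=\begin{pmatrix}w(x_+)&0\\0&w(x_-)\end{pmatrix}&&\text{on }\Om_2.
\end{align*}
Since $f_0=1$ and $f_1=ix$, Theorem \ref{thm:main} gives the weights
\[
W_1=\begin{pmatrix}1&-ix_+\\ ix_+&x_+^2\end{pmatrix},\qquad
W_2=\sum_{\pm}w(x_\pm)\begin{pmatrix}1&-ix_\pm\\ ix_\pm&x_\pm^2\end{pmatrix}.
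\]

For $n=m=0$ the upper right entry of the orthogonality relation reads
\[
-i\int_1^2xw(x)\,dx-i\int_{-2}^1xw(x)\,dx=0,
\]
where the two terms come from $\Om_1$ and $\Om_2$. Transposing $W_2$ changes the
sign of the second term, and the left hand side becomes
$-2i\int_1^2xw(x)\,dx=-i\sqrt3/\pi\neq0$. So the order of the arguments in $W_2$
has to be the one in Theorem \ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{Bere}
Yu.M.~Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators},
Transl. Math. Monogr. 17, Amer. Math. Soc., 1968.

\bibitem{DamaPS}
D.~Damanik, A.~Pushnitski, B.~Simon, \emph{The analytic theory of matrix
orthogonal polynomials}, Surv. Approx. Theory \textbf{4} (2008), 1--85.

\bibitem{DuraVA}
A.J.~Dur\'an, W.~Van Assche, \emph{Orthogonal matrix polynomials and higher-order
recurrence relations}, Linear Algebra Appl. \textbf{219} (1995), 261--280.

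\bibitem{GroeIK}
W.~Groenevelt, M.E.H.~Ismail, E.~Koelink, \emph{Spectral decomposition and
matrix-valued orthogonal polynomials}, arXiv:1206.4785. Numbering and statements
refer to the arXiv text.

\bibitem{GroeK}
W.~Groenevelt, E.~Koelink, \emph{A hypergeometric function transform and
matrix-valued orthogonal polynomials}, arXiv:1210.3958.

\bibitem{Koel}
E.~Koelink, \emph{Applications of spectral theory to special functions},
arXiv:1612.07035.

\bibitem{KoelLR}
E.~Koelink, A.~Loureiro, P.~Rom\'an, \emph{Matrix orthogonal polynomials related
to difference operators for $L$-orthogonal polynomials}, arXiv:2610.38603.

\bibitem{Krei}
M.G.~Krein, \emph{Infinite $J$-matrices and a matrix moment problem}, Dokl. Akad.
Nauk SSSR \textbf{69} (1949), 125--128.

\bibitem{Miss}
B.~Missaoui, \emph{Killip--Simon sum rules at infinite spectral multiplicity},
arXiv:2612.15714.

\end{thebibliography}

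\end{document}
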